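\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\YM}{\mathrm{YM}}
\numberwithin{equation}{section}

\title{Norms of supersymmetric states of $\mathcal{N}=4$ Yang-Mills\\ from giant gravitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantization of Mikhailov's giant gravitons is known to reproduce the scalar chiral ring of $U(N)$, $\mathcal{N}=4$ Yang-Mills as a graded vector space. We ask whether it also reproduces the inner product. We find the D3-brane symplectic form in closed form for all Mikhailov's $\frac18$ BPS surfaces $P=0$. Its potential is the average of $\log|P|^2$ over $S^5$ plus $1/\pi^2$ times the volume of the surface in the unit ball. In the $\frac14$ BPS sector we prove that this potential is the large $N$ limit of $\frac1N\log\|\det P(X_1,X_2)\|^2$, where the norm is the weak coupling BPS two point function. More strongly, in any fixed degree the brane and gauge theory norms of all states agree up to a factor $\e^{o(N)}$. The corresponding statement is false in the $\frac18$ BPS sector. There the symplectic form is indefinite, and $\det X_1\det X_2\det X_3$ has exponentially small overlap with the BPS states.
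\end{abstract}

\tableofcontents

\section{Introduction and summary}

A polynomial $P$ on $\C^3$ defines a $\frac18$ BPS D3-brane in $AdS_5\times S^5$, which wraps the intersection of $P=0$ with the unit sphere \cite{Mik}. Following a conjecture of Beasley \cite{Bea}, Biswas, Gaiotto, Lahiri and Minwalla \cite{BGLM} quantized these branes and obtained the states of $N$ bosons in a three dimensional oscillator. This is the scalar part of the chiral ring of $\mathcal N=4$ Yang-Mills \cite{KMMR}. Their argument uses the cohomology class and the symmetries of the symplectic form, so it counts states but does not determine their overlaps.

The counting has since been recovered from dual giants \cite{MS}, extended to Sasaki-Einstein backgrounds \cite{MSp,BFZ}, and refined into a dictionary between states and geometries \cite{PR12}. Recently Budzik and Gaiotto \cite{BG} described all gauge invariant operators of a free $U(N)$ theory by a gauged quantization of determinants. Their construction is algebraic.

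Much less is known about the inner product. In the half BPS sector it is known exactly \cite{CJR}, and the norm of $\det(X-\lambda)$ reproduces the symplectic form of a spherical giant \cite{Ber}. With two matrices, the BPS operators at weak coupling form the orthogonal complement of the operators containing commutators. There are finite $N$ algorithms for constructing them \cite{BHR,PR10,LR}, and coherent states adapted to dual giants \cite{BW}. We know of no earlier computation of their norms for a brane of general shape, whose charge is of order $N$.

In this paper we carry out that computation for every $\frac14$ BPS Mikhailov brane. The answer is the potential of the D3-brane symplectic form, so the isomorphism of \cite{BGLM} preserves norms to leading exponential order. One side of this comparison is a Gaussian matrix integral at weak coupling, and the other is the probe action at strong coupling. The agreement is therefore a test of non-renormalization that goes beyond the spectrum. We also show that it breaks down when the third matrix is included.

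\subsection{Technical aspects}

Let $X_i$ be two or three independent complex Gaussian $N\times N$ matrices with $\E|(X_i)_{ab}|^2=1/N$. An element of the chiral ring is a symmetric polynomial $F(\lambda_1,\dots,\lambda_N)$ of $N$ points in $\C^2$ or $\C^3$. A \emph{lift} of $F$ is an invariant polynomial $\mathcal O(X)$ that equals $F$ on diagonal matrices. Two lifts differ by operators containing commutators \cite{Vac}. The weak coupling BPS operator is thus the shortest lift, and its two point function is
\begin{equation}
\|F\|_\YM^2=\min_{\text{lifts}}\E|\mathcal O(X)|^2 .
\end{equation}
We write $\D_P=\prod_a P(\lambda_a)$ for the class of $\det P(X)$. As $P$ ranges over a finite dimensional space $V$ of polynomials, the $\D_P$ span $\Sym^NV$. The space $V$ plays the role of the regulator in \cite{BGLM}, and is held fixed as $N\to\infty$.

Let $Z_P$ be the zero set of $P$, with multiplicities. Integrals over spheres always use the uniform probability measure.

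\medskip\noindent\textbf{Result 1.} \emph{The full D3-brane symplectic form on Mikhailov's solutions is $\omega=N\ir\partial\bar\partial K$, where}
\begin{equation}\label{K}
K(P)=\int_{S^5}\log|P|^2+\frac{1}{\pi^2}\,\mathrm{Vol}\big(Z_P\cap\{|z|<1\}\big).
\end{equation}
\emph{If $P$ depends only on $z_1,z_2$, this reduces to $K(P)=\int_{S^3}\log|P|^2$.}

\medskip
Holomorphic quantization with this potential defines a norm $\|\cdot\|_{\rm D3}$ on $\Sym^NV$ (\S\ref{quant}). Our main result compares it with the gauge theory.

\medskip\noindent\textbf{Result 2.} \emph{Let $V\subset\C[z_1,z_2]$ be finite dimensional. Then, uniformly for nonzero $P\in V$,}
\begin{equation}\label{main1}
\lim_{N\to\infty}\frac1N\log\|\D_P\|_\YM^2=\int_{S^3}\log|P|^2 ,
\end{equation}
\emph{and, uniformly for all $F\in\Sym^NV$,}
\begin{equation}\label{main2}
\e^{-o(N)}\|F\|_{\rm D3}\le\|F\|_\YM\le\e^{o(N)}\|F\|_{\rm D3}.
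\end{equation}

\noindent\textbf{Result 3.} \emph{In three variables, $\omega$ is indefinite at every smooth cone of degree at least three. Moreover $K(z_1z_2z_3)=-3$, whereas}
\begin{equation}\label{fail}
\limsup_{N\to\infty}\frac1N\log\|\D_{z_1z_2z_3}\|^2_\YM\le-\log27<-3 .
\end{equation}

In \S\ref{symp} we derive Result 1 and the signature of $\omega$. In \S\ref{det} we bound the norms of determinantal lifts, which already gives \eqref{fail}. Section \ref{kos} proves an inequality for matrix polynomials that is special to two variables. Sections \ref{upper} and \ref{lower} prove the upper and lower bounds in Result 2.

\section{The symplectic form and charges}\label{symp}

\subsection{The potential}

For a form $\alpha$ on $\C^3$, let $\int_{Z_P}\alpha$ be its integral along the fibres of the family $Z_P$. This is a form on $V\setminus0$ of degree lower by four. In \S2 of \cite{BGLM} the world volume action is shown to give $\omega=\omega_{\rm WZ}+\dr\theta_{\rm BI}$, with
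\begin{equation}
\omega_{\rm WZ}=\frac{2N}{\pi^2}\int_{Z_P}\delta(r-1)\,\epsilon_6,\qquad
\theta_{\rm BI}=-\frac{N}{\pi^2}\int_{Z_P}\delta(r^2-1)\,\iota_{\partial_r}\epsilon_6 .
\end{equation}
Here $r=|z|$ and $\epsilon_6$ is the flat volume form. The two signs are orientation conventions, independent of $P$. We check them below.

The Poincar\'e-Lelong formula on $\C^3\times V$ gives, for any test function $\rho(z)$,
\begin{equation}
\int_{Z_P}\rho\,\epsilon_6=\frac{\ir}{2\pi}\partial\bar\partial\int_{\C^3}\rho\,\log|P|^2\,\epsilon_6 ,
\end{equation}
where $\partial,\bar\partial$ act on $V$. Let $M(t)$ be the average of $\log|P|^2$ over $|z|^2=t$. Taking $\rho=\delta(r-1)$ gives $\omega_{\rm WZ}=N\ir\partial\bar\partial M(1)$. Since $\dr$ commutes with fibre integration, $\dr\theta_{\rm BI}$ corresponds to $\rho=\mathrm{div}(\delta(r^2-1)\partial_r)$. An integration by parts then gives $\dr\theta_{\rm BI}=\frac N2\ir\partial\bar\partial M'(1)$. Hence
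\begin{equation}\label{KM}
K=M(1)+\tfrac12M'(1)=\tfrac12\,(t^2M)'\big|_{t=1}.
\end{equation}
Jensen's formula $t^3M'(t)=\frac{2}{\pi^2}\mathrm{Vol}(Z_P\cap\{|z|^2<t\})$ turns this into \eqref{K}. Both $M$ and this volume are continuous in $t$ and $P\ne0$. We may therefore smooth the delta functions and pass to the limit. The result holds as an identity of currents, including at singular branes.

Now let $P$ be independent of $z_3$, and let $m(s)$ be its average of $\log|P|^2$ over the three-sphere of squared radius $s$. The uniform measure on $S^5$ projects to the uniform measure on the four-ball, so $t^2M=2\int_0^ts\,m(s)\dr s$. Equation \eqref{KM} gives $K=m(1)$, which completes Result 1.

There are two checks. For $P=c\cdot z-1$ with $x=|c|^2>1$ we find $K=\log x+x^{-1}-1$. This reproduces the form computed directly in Appendix F of \cite{BGLM}, and confirms the signs. For general $P$ the moment map of the overall phase rotation is
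\begin{equation}\label{energy}
E=N\frac{\dr}{\dr t}K\big(P(\sqrt t\,z)\big)\Big|_{t=1}=\frac{N}{\pi^2}\int_{Z_P}\delta(|z|^2-1)\,\dr\mathrm{vol},
\end{equation}
which is Mikhailov's formula for the energy.

\subsection{Signature}

Let $P$ be homogeneous of degree $d$ and define a smooth curve in $\mathbb{CP}^2$. Let $p$ be homogeneous of degree $j$ and not divisible by $P$. From \eqref{KM},
\begin{equation}
\partial_\varepsilon\partial_{\bar\varepsilon}K(P+\varepsilon p)\big|_{\varepsilon=0}
=\frac1{\pi^2}\frac{\dr}{\dr t}\int_{\C^3}\delta(t-|z|^2)\,\delta^2(P)\,|p|^2\,\epsilon_6\Big|_{t=1}.
\end{equation}
The integral is positive and scales as $t^{2+j-d}$. So $\omega$ is negative for $j\le d-3$, null for $j=d-2$, and positive for $j\geq d-1$. This is the first part of Result 3.

For $d\ge3$ and $p=1$, the first equality in \eqref{energy} now gives $E>dN$ at small $\varepsilon\neq0$. The Fubini-Study form on polynomials of degree at most $d$ has $E\le dN$. The equivariant deformation to the Fubini-Study form used in \cite{BGLM} therefore cannot exist for such families. As we see next, it is not needed for the counting.

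\subsection{Quantization}\label{quant}

By Result 1, $\omega$ has type $(1,1)$ in the coefficients of $P$ themselves. Since $K(cP)=K(P)+\log|c|^2$, the function $\e^{-NK}$ is a continuous metric on $\mathcal O(N)$ over $\mathbb P(V)$, with curvature $\omega$. The wave functions are the homogeneous polynomials $\psi$ of degree $N$ on $V$, as Beasley proposed, with norm
\begin{equation}
\|\psi\|^2=\int_{\mathbb P(V)}|\psi(P)|^2\,\e^{-NK(P)}\,\dr\mu .
\end{equation}
Here $\mu$ is any smooth positive volume form; the choice affects norms by a bounded factor. Wave functions pair with $\Sym^NV$ through $\langle\psi,\D_P\rangle=\psi(P)$, and $\|\cdot\|_{\rm D3}$ is the dual norm. The sub-mean value inequality on small balls and the continuity of $K$ give
\begin{equation}\label{sup}
|\psi(P)|^2\le\e^{NK(P)+o(N)}\|\psi\|^2 .
\end{equation}

\section{Determinants in the gauge theory}\label{det}

Everything in this section holds for any number of matrices. We use the functions
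\[
I(t)=(1-t)\log(1-t)+t,\qquad
\kappa(\gamma)=\max_{0\le t\le1}\,[\,t\log\gamma-I(t)\,].
\]
Explicitly, $\kappa(\gamma)=\log\gamma+\gamma^{-1}-1$ for $\gamma\ge1$ and $\kappa(\gamma)=0$ for $\gamma\le1$. Note that $\kappa$ is nondecreasing.

\subsection{Young diagrams}

For a tuple $A=(A_i)$ of $m\times m$ matrices and $\sigma\in S_n$, let $\phi_A(\sigma)$ be the vector with components $\Tr(\sigma A_{i_1}\otimes\dots\otimes A_{i_n})$. For a diagram $R$ with $n$ boxes, let $\Pi_R$ be the isotypic projector on functions on $S_n$, and put
\[
w_R(A)=\frac1{n!}\sum_\sigma|\Pi_R\phi_A(\sigma)|^2 .
\]
This vanishes if $R$ has more than $m$ rows. We write $R'$ for the transposed diagram, $d_R$ for its $S_n$ dimension, and $s_R$ for the Schur function.

Every invariant of degree $n$ can be written $\mathcal O=\sum_\sigma c(\sigma)\cdot\phi_X(\sigma)$, with $c$ equivariant under conjugation. Wick's theorem gives the standard formula \cite{BHR,LR}
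\begin{equation}\label{wick}
\E|\mathcal O|^2=n!\sum_R\Omega_R\sum_\sigma|\Pi_Rc(\sigma)|^2,\qquad
\Omega_R=\prod_{(i,j)\in R}\Big(1+\frac{j-i}N\Big).
\end{equation}
Different degrees are orthogonal. By Cauchy-Schwarz, for any tuple $\Lambda$ of $N\times N$ matrices,
\begin{equation}\label{CS}
|\mathcal O(\Lambda)|^2\le\E|\mathcal O|^2\sum_{R}\frac{w_R(\Lambda)}{\Omega_R},
\end{equation}
where $R$ has at most $N$ rows and at most $\deg\mathcal O$ boxes.

The degree $n$ part of $\det(1-\sum A_i\otimes X_i)$ has $c(\sigma)=(-1)^n\mathrm{sgn}(\sigma)\phi_A(\sigma)/n!$. Hence
\begin{equation}\label{cauchy}
\E\big|\det\big(1-\textstyle\sum A_i\otimes X_i\big)\big|^2=\displaystyle\sum_R\Omega_R\,w_{R'}(A).
\end{equation}
(The large $N$ limit of such averages for contractive unitary pencils is studied in \cite{JR}.)

Let $\Gamma$ be either $\sum A_i^\dagger A_i$ or $\sum A_iA_i^\dagger$. By Schur-Weyl duality, $d_Rw_R(A)$ is a sum of squared Hilbert-Schmidt norms. They are the norms of the partial traces of $A_{i_1}\otimes\dots\otimes A_{i_n}$ over the $GL_m$ representation $R$. Applying Cauchy-Schwarz to the partial trace gives $w_R(A)\le s_R(1^m)s_R(\Gamma)$.

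In \eqref{cauchy}, $R$ has at most $m$ columns, of lengths $Nt_a\le N$. Up to powers of $N$ depending only on $m$, we have $\Omega_R\le\e^{-N\sum I(t_a)}$ and $w_{R'}\le\prod\gamma_a^{Nt_a}$, where $\gamma_1\geq\gamma_2\geq\dots$ are the eigenvalues of $\Gamma$. Therefore
\begin{equation}\label{pencil}
\log\E\big|\det\big(1-\textstyle\sum A_i\otimes X_i\big)\big|^2\le N\Tr\kappa(\Gamma)+O(\log N).
\end{equation}

\subsection{Lifts from matrix polynomials}

The Drury-Arveson norm \cite{Arv} makes the monomials orthogonal, with $\|z^\alpha\|^2=\alpha!/|\alpha|!$. The norm of a polynomial is the least $\ell^2$ norm of the coefficients of a noncommutative polynomial that reduces to it. For a $k\times k$ matrix $f=\sum f_\alpha z^\alpha$ with $f(0)=1$, define
\[
\Gamma_f=\sum_\alpha\frac{\alpha!}{|\alpha|!}f_\alpha^\dagger f_\alpha,\qquad H(f)=\Tr\kappa(\Gamma_f).
\]
The \emph{row Gram matrix} of $f$ is the same sum with $f_\alpha f_\alpha^\dagger$. Transposition exchanges the two spectra and preserves $\det f$.

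\medskip\noindent\textbf{Claim 1.} \emph{Let $f$ be a polynomial matrix, and let $u$ be a holomorphic invertible matrix on a neighbourhood of the closed unit ball. Suppose $f(0)=u(0)=1$. Then}
\begin{equation}\label{lift}
\limsup_{N\to\infty}\frac1N\log\|\D_{\det f}\|_\YM^2\le H(uf).
\end{equation}

First take $u=1$, and transpose so as to use the row Gram matrix. Write $f=1-\sum_wg_wz^w$, summed over nonempty words, with each monomial shared equally among its orderings. The row Gram matrix is then $1+bb^\dagger$, where $b=(g_w)$ is a block row. Introduce $v_w\in\C^k$ for all words of length at most $\deg f$, and consider
\[
v_\emptyset=\sum_{i,w}z_i\,g_{iw}v_w,\qquad v_{iw}=z_iv_w .
\]
These equations have the form $(1-z\cdot A)v=0$, and elimination gives $\det(1-z\cdot A)=\det f$. So $\det(1-\sum A_i\otimes X_i)$ is a lift of $\D_{\det f}$. Moreover
\[
\sum A_iA_i^\dagger=\begin{pmatrix}bb^\dagger&b\\ b^\dagger&1\end{pmatrix},
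\]
whose eigenvalues above $1$ are those of $1+bb^\dagger$. Thus \eqref{pencil} gives \eqref{lift}, with an error that is uniform when the size and degree of $f$ are fixed.

Next suppose $\det u=1$. For a fine partition of $[0,1]$, write $u(z)=\prod_ju(t_{j-1}z)^{-1}u(t_jz)$. Each factor is close to $1$ on a ball of radius larger than one. It is therefore a product $\prod_l\exp(c_l(z)n_l)$, where the $n_l$ are a basis of $\mathfrak{sl}_k$ consisting of nilpotent matrices and the $c_l$ are holomorphic. Replacing the $c_l$ by Taylor polynomials gives polynomial matrices $u'$ of determinant one with $H(u'f)\to H(uf)$. The first case applies to $u'f$.

In general, replace $u$ by $u\oplus(\det u)^{-1/n}1_n$ and $f$ by $f\oplus1_n$. The new $u$ has determinant one, and $H$ increases by $n\kappa(1+O(n^{-2}))$, which tends to zero. This proves Claim 1. The freedom to multiply by $u$ is an analytic counterpart of the gauge redundancy of determinants in \cite{BG}.

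\subsection{Three intersecting giants}

If $P$ has no zero on the closed ball, Claim 1 with $f=P/P(0)$ and $u=1/f$ gives $\|\D_P\|^2_\YM\le|P(0)|^{2N}\e^{o(N)}$. This applies to $P=z_1z_2z_3-c$ whenever $|c|^2>1/27$. The top degree component of this $\D_P$ is $\D_{z_1z_2z_3}$, and it is orthogonal to the other components. This proves \eqref{fail}. Since $K$ is additive over factors and $K(z_i)=-1$, Result 3 follows.

\section{An inequality for matrix polynomials}\label{kos}

From here until \S\ref{disc} there are two variables, and $K(P)=\int_{S^3}\log|P|^2$. We will show that $H(f)$ is never smaller than $K(\det f)$. The tool is the Koszul complex, used much as in Arveson's work on curvature \cite{Arv}.

\subsection{A volume identity}

Let $f$ be a $k\times k$ polynomial matrix of degree at most $d$ with $f(0)=1$. Let $E_n$ be the space of $\C^k$ valued polynomials of degree at most $n$, with the Drury-Arveson norm. Let $\e^{G_n}$ be the Gram determinant of the image under $f$ of an orthonormal basis of $E_n$. Appendix \ref{szego} proves the Szeg\H o type limit
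\begin{equation}\label{sz}
G_n=\tfrac12n^2K(\det f)+o(n^2).
\end{equation}

To an exact sequence $0\to U_1\xrightarrow{a}U_2\xrightarrow{b}U_3\to0$ of finite dimensional Hilbert spaces we attach $\tau=\det(a^\dagger a)/\det(bb^\dagger)$. If the three metrics are changed so that their determinants are multiplied by $\e^{v_i}$, then
\begin{equation}\label{change}
\log\tau\;\to\;\log\tau+v_2-v_1-v_3 .
\end{equation}
Consider a commutative $3\times3$ diagram with exact rows and columns. The product $\tau_1\tau_3/\tau_2$ is the same for the rows as for the columns. Indeed both equal one for split metrics, and by \eqref{change} they change by the same factor.

Put $as=(z_2s,-z_1s)$ and $b(s_1,s_2)=z_1s_1+z_2s_2$. Let $E_n^0\subset E_n$ consist of the polynomials vanishing at the origin. The sequence
\[
0\to E_{n-2}\to E_{n-1}^{\oplus2}\to E_n^0\to0
\]
is exact. In it $bb^\dagger=1$, and $a^\dagger a=(j+2)/(j+1)$ in degree $j$. Multiplication by $f$ embeds this sequence in the one with $n$ replaced by $n+d$. The value of $\log\tau$ for the second exceeds that for the first by $kd+o(1)$.

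Let $Q_n=E_{n+d}/fE_n$, with the quotient metric. Its dimension grows by $kd$ at each step. Because $f(0)=1$, the quotient of our two sequences is an exact sequence
\begin{equation}\label{Q}
0\to Q_{n-2}\xrightarrow{a}Q_{n-1}^{\oplus2}\xrightarrow{b}Q_n\to0 .
\end{equation}

Let $\Theta_n$ be the $k\times k$ matrix obtained by compressing the orthogonal projection onto $fE_n$ to the constants. It increases with $n$, and $\Theta_0=\Gamma_f^{-1}$. The shortest elements of $fE_n$ with prescribed values at the origin have Gram matrix $\Theta_n^{-1}$. So the Gram determinant of $f$ on $E_n^0$ is $\e^{G_n}\det\Theta_n$.

In the $3\times3$ diagram the last space of \eqref{Q} carries the metric of $E^0_{n+d}/fE^0_n$, for which $bb^\dagger=1$. Writing $\Delta^2G_n=G_n-2G_{n-1}+G_{n-2}$, we obtain
\begin{equation}\label{aa}
\log\det(a^\dagger a)=\Delta^2G_n+\log\det\Theta_n+kd+o(1).
\end{equation}

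Now return to the metric of $Q_n$, and view $Q_n$ as the orthogonal complement of $fE_n$. The adjoints of $z_1,z_2$ map $Q_n$ into $Q_{n-1}$. Hence $1-bb^\dagger$ is the compression to $Q_n$ of the projection onto constants. It has the same nonzero eigenvalues as $1-\Theta_n$. Thus $\det(bb^\dagger)=\det\Theta_n$, and the sequence \eqref{Q} has
\begin{equation}\label{tau}
\log\tau_n=\Delta^2G_n+kd+o(1).
\end{equation}

\subsection{The inequality}

\textbf{Claim 2.} \emph{If $f$ has finite Drury-Arveson norm and $f(0)=1$, then the average of $\log|\det f|^2$ over any sphere of radius $r<1$ is at most $H(f)$. The same holds with the row Gram matrix.}

\medskip
Suppose first that $f$ is a polynomial. The trace of $a^\dagger a$ in \eqref{Q} is the sum of the squared Hilbert-Schmidt norms of $z_i:Q_{n-2}\to Q_{n-1}$. This is also the trace of $bb^\dagger$ one step earlier, so it equals $\dim Q_{n-1}-\Tr(1-\Theta_{n-1})$. Using $\log x\le x-1$,
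\[
\log\det(a^\dagger a)\le kd-\Tr(1-\Theta_{n-1}).
\]
Combining this with \eqref{aa} and $\Gamma_f^{-1}\le\Theta_{n-1}\le\Theta_n\le1$ gives
\[
\Delta^2G_n\le\Tr\kappa(\Theta_n^{-1})+o(1)\le H(f)+o(1).
\]
Summing twice and using \eqref{sz}, we find $K(\det f)\le H(f)$. Averages over smaller spheres are no larger, by subharmonicity.

For general $f$, apply this to its Taylor polynomials, whose Gram matrices are smaller. On each circle of radius $r$ in a complex line through the origin, the averages of $\log|\det|^2$ are nonnegative and converge. Fatou's lemma completes the proof.

\section{The upper bound}\label{upper}

We now construct lifts that saturate Claim 2. Until \S\ref{all}, $P$ has degree $d$, satisfies $P(0)=1$, and defines a smooth projective curve. We use \S\ref{kos} with $k=1$ and $f=P$. Then $Q_n$ is the space of restrictions to $Z_P$ of polynomials of degree at most $n+d$.

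\subsection{A new metric}

Give $Q_n$ the metric
\begin{equation}\label{metric}
\|s\|_n^2=\int_{Z_P\cap\{|z|>1\}}|s|^2\,|z|^{-2(n+d)}\,\dr\nu ,
\end{equation}
where $\nu$ is the Fubini-Study area. The map $a$ in \eqref{Q} becomes an isometry, and the inclusion $\iota:Q_{n-1}\to Q_n$ is a strict contraction. By pointwise Cauchy-Schwarz, $S=bb^\dagger\le1$. Computing the trace in an orthonormal basis of $Q_{n-1}$ gives $\Tr S=\dim Q_{n-1}$.

Let $\e^{\beta_n}$ be the determinant of the new metric relative to the old one. From \eqref{change} and \eqref{tau},
\begin{equation}\label{kS}
\Tr\kappa(S^{-1})=-\log\det S-d=\Delta^2(G_n-\beta_n)+o(1).
\end{equation}

We claim that $\beta_n\ge-o(n^2)$. Apply the sub-mean value inequality on small discs in $|z|\ge1+\varepsilon$, including the points at infinity, and the maximum principle in $|z|\le1+\varepsilon$. As $\varepsilon$ is arbitrary, this gives
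\[
|s|\le\e^{o(n)}\|s\|_n\max(1,|z|)^{n+d}\quad\text{on }Z_P .
\]
We now use the asymptotic extension theorem (\cite[Theorem A.1]{Bost}; for continuous metrics, \cite[Theorem 3.10]{Fin}). Fix an ample line bundle with a continuous semipositive metric on a compact complex manifold, and a closed submanifold. The theorem says that sections of the $n$th power extend from the submanifold with the sup norm increased by at most $\e^{o(n)}$.

We apply it to $\mathcal O(1)$ on $\mathbb{CP}^2$ with the weight $\max(1,|z|)$. Then $s$ extends to a polynomial of degree at most $n+d$ that is bounded by $\e^{o(n)}\|s\|_n$ on $S^3$. Its Drury-Arveson norm is at most $\sqrt{n+d+1}$ times this bound. Since $\dim Q_n=O(n)$, the claim follows.

By \eqref{sz}, $G_n-\beta_n\le\frac12n^2K(P)+o(n^2)$. So the lower limit of its second differences is at most $K(P)$. Given $\varepsilon>0$, we can therefore fix $n$ such that
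\begin{equation}\label{goodn}
\Tr\kappa(S^{-1})\le K(P)+\varepsilon .
\end{equation}

\subsection{The lift}

For $w\in\C^2$, define $a_w,b_w$ by replacing $z_i$ with $z_i-w_i$ in $a,b$. Then $b_wa_w=0$. Let $L(w)$ be the restriction of $b_w$ to $U=(\operatorname{im}a)^\perp$. It is a square matrix, $L(0)$ is invertible, and $L(0)L(0)^\dagger=S$. We have
\[
L(w)L(0)^{-1}=1-w\cdot A,\qquad A_i=\iota\,\mathrm{pr}_i\,L(0)^{-1},\qquad
\Gamma:=\sum A_i^\dagger A_i\le S^{-1}.
\]

Regard $b_w$ as a map of modules over functions of $w$. Evaluation at $z=w$ identifies its cokernel with the functions modulo $P(w)$. In particular $P$ divides $\det L$.

For $|w|\le1$, the operator $a^\dagger a_w$ differs from $1$ by a strict contraction, so it is invertible. Then $U$ is a complement to $\operatorname{im}a_w$, and $L$ and $b_w$ have the same cokernel near $w$. The cokernel of a square matrix determines its determinant up to a unit. Hence
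\[
\det(1-z\cdot A)=P(z)\,q(z),
\]
where the polynomial $q$ has no zero on the closed ball.

A square polynomial matrix in two variables factors according to any factorization of its determinant \cite{MLK}. So $1-z\cdot A=f_1f$, with polynomial matrices satisfying $\det f_1=q$ and $\det f=P$. We may take $f_1(0)=f(0)=1$.

It remains to choose the factor $u$ in Claim 1. Take $\eta>0$ and put
\[
\Gamma'=\max(\Gamma,1+\eta),\qquad A_i'=A_i\Gamma'^{-1},\qquad \Xi=(1-\Gamma'^{-1})^{1/2}.
\]
Then $\sum A_i'^\dagger A'_i\le1-\Xi^2<1$, so $1-z\cdot A'$ is invertible near the closed ball. Define the matrix Blaschke factor
\[
h=\Xi(1-z\cdot A')^{-1}(1-z\cdot A)\Xi^{-1}=1-\Xi(1-z\cdot A')^{-1}(z\cdot A)\,\Xi .
\]
The sum over words $\sum_vA_v'^\dagger\Xi^2A'_v$ is bounded by a telescoping sum, and so is at most $1$. Expanding $h$ in words therefore gives $\Gamma_h\le1+\Xi\Gamma\Xi\le\Gamma'$.

Now $h$ is an invertible holomorphic matrix times $\Xi f\Xi^{-1}$, so Claim 1 applies. Letting $\eta\to0$, using \eqref{goodn}, and then letting $\varepsilon\to0$, we conclude that
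\begin{equation}\label{generic}
\limsup_{N\to\infty}\frac1N\log\|\D_P\|_\YM^2\le K(P).
\end{equation}

\subsection{All polynomials and all states}\label{all}

After rescaling $P$, \eqref{generic} holds for almost every polynomial of degree at most $d$. The functions $\frac1N\log\|\D_P\|^2_\YM$ are plurisubharmonic in $P$. They are locally bounded above uniformly in $N$, by the case $u=1$ of Claim 1 and the maximum principle in the constant term. The sub-mean value inequality, Fatou's lemma and the continuity of $K$ then give \eqref{generic} for all $P\neq0$, locally uniformly.

By the Riesz theorem, any $F\in\Sym^NV$ can be written
\[
F=\int_{\mathbb P(V)}\overline{\psi(P)}\,\D_P\,\e^{-NK(P)}\dr\mu,\qquad\|\psi\|=\|F\|_{\rm D3}.
\]
The triangle and Cauchy-Schwarz inequalities give $\|F\|_\YM\le\e^{o(N)}\|F\|_{\rm D3}$. This proves both upper bounds in Result 2.

\section{The lower bound}\label{lower}

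Here we must control every lift, including those that are not determinants. We do so by showing that evaluation on suitable diagonal matrices is a functional of subexponential norm.

\subsection{Evenly spread eigenvalues}

Fix $r<1$, and let $\sigma_r$ be the uniform measure on the sphere of radius $r$. Call a sequence of $N$ point configurations $\Lambda=(\lambda_a)$ in $|z|\le r$ \emph{even} if its empirical measures tend to $\sigma_r$ and
\begin{equation}\label{even}
\log\mathcal Z(\Lambda):=\sum_{n\ge1}\frac1n\Big\|\sum_a\lambda_a^{\otimes n}\Big\|^2=o(N).
\end{equation}
We also regard $\Lambda$ as a pair of diagonal matrices.

\medskip\noindent\textbf{Claim 3.} \emph{Fix $d$ and an even sequence $\Lambda$. Then $|F(\Lambda)|\le\e^{o(N)}\|F\|_\YM$, uniformly for $F$ of total degree at most $dN$.}

\medskip
The shortest lift of $F$ has degree at most $dN$. We use \eqref{CS}, which contains only $\e^{O(\sqrt N)}$ diagrams, so it suffices to bound each term.

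Fix $\delta\in(0,\frac12)$ and $k=\lceil d/\delta\rceil$. Let $R$ have columns of lengths $\ell_a=Nt_a$. The columns after the $k$th are shorter than $\delta N$, so
\begin{equation}\label{Om}
\Omega_R\ge(1-\delta)^{dN}\exp\Big(-N\sum_{a\le k}I(t_a)\Big).
\end{equation}
We need a matching upper bound for $w_R(\Lambda)$.

Let $g(z)$ be a $k\times k$ matrix of independent Gaussian power series. Each is a sum over the Drury-Arveson orthonormal monomials of positive degree, with standard complex Gaussian coefficients. Put $\Psi(g)=\prod_a\det(1-g(\lambda_a))$, and expand in the polynomial representations $\rho_\nu$ of $GL_k$:
\[
\Psi(hg)=\sum_\nu\Tr[\rho_\nu(h)B_\nu(g)].
\]
Appendix \ref{shift} shows that, for any diagram $\nu$ with at most $k$ rows $\nu_a\le\ell_a$,
\begin{equation}\label{key}
w_R(\Lambda)\prod_{a\le k}\frac{\ell_a!}{(\ell_a-\nu_a)!}\le\mathcal Z(\Lambda)\,\E|\Tr B_\nu(g)|^2 .
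\end{equation}
Below, $|\nu|\le dN$, so $\dim\rho_\nu$ is bounded by a power of $N$.

To estimate the right side, choose $s\in(r,1)$ and let $\Gamma$ be the row Gram matrix of $g(sz)$. Then
\[
\E\,\e^{\Tr\Gamma}=\prod_{n\ge1}(1-s^{2n})^{-k^2(n+1)}<\infty .
\]
Write $g(sz)=\Gamma^{1/2}g_0(z)$, where $g_0$ has row Gram matrix $1$. Let $\hat\Psi,\hat B_\nu$ be defined with the points $\lambda_a/s$. Thus $B_\nu(g)=\rho_\nu(\Gamma^{1/2})\hat B_\nu(g_0)$.

Take $\gamma_1\ge\dots\ge\gamma_k\ge0$ in a bounded range, $T=\mathrm{diag}(\sqrt{\gamma_a})$, and unitary $U_1,U_2$. The row Gram matrix of $1-U_1TU_2g_0$ has eigenvalues $1+\gamma_a$. Claim 2 gives
\begin{equation}\label{unif}
\frac1N\log|\hat\Psi(U_1TU_2g_0)|^2\le\sum_a\kappa(1+\gamma_a)+o(1).
\end{equation}
This is uniform in $g_0,U_i,\gamma$. To see this, note that these matrix functions form a normal family on the unit ball, and Gram matrices can only decrease in a limit. Also, the integral of $\log|\det|$ is upper semicontinuous under uniform convergence of the function and weak convergence of the measure. A violating sequence would therefore contradict Claim 2 at radius $r/s$.

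Integrating $|\hat\Psi|^2$ over $U_1,U_2$ and using Schur orthogonality, we get
\[
\|\hat B_\nu(g_0)\|_{\rm HS}^2\prod_a\gamma_a^{\nu_a}\le\exp\Big(N\sum_a\kappa(1+\gamma_a)+o(N)\Big).
\]
The inequality $x^n\le(n/\e)^n\e^x$ gives
\[
\|\rho_\nu(\Gamma^{1/2})\|_{\rm HS}^2=s_\nu(\Gamma)\le\dim\rho_\nu\;\e^{\Tr\Gamma}\prod_a(\nu_a/\e)^{\nu_a}.
\]
Together these yield
\begin{equation}\label{EB}
\E|\Tr B_\nu(g)|^2\le\e^{o(N)}\prod_a\Big(\frac{\nu_a}{\e\gamma_a}\Big)^{\nu_a}\e^{N\kappa(1+\gamma_a)} .
\end{equation}

We now choose
\[
\nu_a=\lfloor Nt_a^2\rfloor,\qquad\gamma_a=\frac{u_a}{1-u_a},\qquad u_a=\frac{t_a}{1+\delta}.
\]
Insert \eqref{EB} in \eqref{key} and use Stirling's formula. The powers $N^{\nu_a}$ cancel, leaving $\frac1N\log w_R\le\sum_{a\le k}\Phi(t_a,u_a)+o(1)$, where
\[
\Phi(t,u)=t^2\log\frac tu-(1-t^2)\log(1-u)-u+t(1-t)\log(1-t).
\]
One has $\Phi(t,t)=-I(t)$, and comparing term by term gives $\Phi(t,\frac t{1+\delta})\le-I(t)+2\delta t$. Since $\sum t_a\le d$, \eqref{Om} shows that
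\[
w_R/\Omega_R\le(1-\delta)^{-dN}\e^{2\delta dN+o(N)} .
\]
As $\delta$ is arbitrary, Claim 3 follows.

\subsection{Determinant states}

Let $V$ have dimension $v$ and consist of polynomials of degree at most $d$. Fix a Hermitian norm on it, and put $K_r(P)=\int\log|P|^2\dr\sigma_r$. By Dini's theorem $\varepsilon_r=\sup_P(K-K_r)\to0$ as $r\to1$. For a configuration $\Lambda$, put $\psi_\Lambda(P)=\prod_aP(\lambda_a)$. When $\Lambda$ has $N$ points, $\langle\psi_\Lambda,F\rangle=F(\Lambda)$.

Put $q=\lfloor N^{1/5}\rfloor$ and $\ell=q^2$. A \emph{block} is a union of $q$ orbits of $z\mapsto\e^{2\pi\ir/q}z$ on the sphere of radius $r$. Call a block \emph{good} if its empirical measure is within Wasserstein distance $\eta_N$ of $\sigma_r$. We let $\eta_N\to0$ so slowly that a block of independent uniform orbits is good with probability tending to one.

The functions $\log|P|$ are bounded in $L^2(\sigma_r)$ on the unit sphere of $V$. Chebyshev's inequality therefore gives, uniformly on that sphere,
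\begin{equation}\label{block}
\max_{\Lambda\ \rm good}\frac1\ell\log|\psi_\Lambda(P)|^2\ge K_r(P)-o(1).
\end{equation}

Any $N$ point configuration made of good blocks and $O(\ell)$ further points in $|z|\le r$ is even. Indeed, the blocks contribute to \eqref{even} only when $q$ divides $n$, so $\log\mathcal Z=O(\ell^2+N^2r^{2q})=o(N)$.

Fix points $p_1,\dots,p_v$ in $|z|\le r$ whose evaluations form a basis of $V^*$. Given a unit $P$, take $\lfloor N/\ell\rfloor$ copies of the best block in \eqref{block}. Place the remaining points at the $p_j$ where $|P|$ is largest. Claim 3 gives $\|\D_P\|^2_\YM\ge\e^{NK_r(P)-o(N)}$. Letting $r\to1$ completes the proof of \eqref{main1}.

\subsection{All states}

To finish \eqref{main2} we expand an arbitrary wave function in the $\psi_\Lambda$. The argument is close in spirit to Finski's work on norms on section rings \cite{Fin}.

The $\psi_\Lambda$ of good blocks span a space of dimension $M=O(\ell^v)$. Choose among them a basis $\chi=(\chi_1,\dots,\chi_M)$ of maximal volume. By Cramer's rule every other one is a combination of these with coefficients of modulus at most one. So on the unit sphere of $V$, \eqref{block} gives $|\chi|^2\ge\e^{\ell(K_r-o(1))}$.

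We use Skoda's division theorem \cite{Sko} on the unit ball of $V$, in the following form. If $p\ge2v$, $\psi$ is holomorphic and the right side below is finite, then $\psi=\sum\chi_jh_j$ with $h_j$ holomorphic and
\[
\int\sum_j|h_j|^2\,|\chi|^{-2p}\le2\int|\psi|^2\,|\chi|^{-2p-2}.
\]
For homogeneous $\psi$ the $h_j$ may be taken homogeneous, because the weight is circle invariant.

Let $\|\psi\|=1$ and $n=\lfloor N/\ell\rfloor$. By \eqref{sup}, $\int|\psi|^2|\chi|^{-2n}\le\e^{N\varepsilon_r+o(N)}$. Dividing $n-2v$ times gives
\[
\psi=\sum_J\chi_{j_1}\cdots\chi_{j_{n-2v}}\,h_J,\qquad
\sum_J\int|h_J|^2|\chi|^{-4v}\le\e^{N\varepsilon_r+o(N)} .
\]
There are at most $M^n=\e^{o(N)}$ terms. Each $h_J$ has degree $O(\ell)$, and $|\chi|\le\e^{O(\ell)}$ on the ball. Expanding $h_J$ in monomials in the $P(p_j)$ therefore costs only a factor $\e^{O(\ell)}$.

We arrive at $\psi=\sum_\Lambda c_\Lambda\psi_\Lambda$, where every $\Lambda$ is of the even type constructed above and $\sum|c_\Lambda|\le\e^{N\varepsilon_r/2+o(N)}$. Claim 3 holds for every sequence of such configurations, and hence uniformly over them. Thus
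\[
|\langle\psi,F\rangle|\le\e^{N\varepsilon_r/2+o(N)}\|F\|_\YM .
\]
Taking the supremum over $\psi$ and letting $r\to1$ completes the proof of Result 2.

\section{Discussion}\label{disc}

\subsection{The brane from the gauge theory}

Applying $\ir\partial\bar\partial$ to \eqref{main1} shows that the Berry curvature of the BPS states $\D_P$, divided by $N$, converges as a current to $\omega/N$. The Born-Infeld term, which drops out of the counting in \cite{BGLM}, is needed for this agreement.

The logarithm of $\|\D_{P(\sqrt tz)}\|_\YM^2$ is convex in $\log t$, and its derivative at $t=1$ is the mean energy of the state. Derivatives of convex functions converge wherever the limit is differentiable. The mean energy divided by $N$ therefore tends to $\pi^{-1}\mathrm{Area}(Z_P\cap\{|z|<1\})$, with $Z_P$ now the curve in $\C^2$. This is the classical value \eqref{energy}.

\subsection{Two giants and three}

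The free norm of $\det X_i$ is $N!/N^N=\e^{-N+o(N)}$. By Result 2, the BPS projection of $\det X_1\det X_2$ retains a fraction $\e^{-o(N)}$ of its squared norm. By Result 3, that of $\det X_1\det X_2\det X_3$ retains at most $(\e/3)^{3N}\e^{o(N)}$.

This failure cannot be repaired by choosing different states. The logarithm of the norm of any holomorphic family of vectors is plurisubharmonic, while $K$ is not.

\subsection{Extensions for the future}

We have not determined the limit of $\frac1N\log\|\D_P\|^2_\YM$ in three variables. Claim 1 bounds it from above. Setting one linear combination of the matrices to zero is an orthogonal projection. So Result 2 bounds it from below by the average of $\log|P|^2$ over any complex great three-sphere, and hence by the Wess-Zumino potential $\int_{S^5}\log|P|^2$. A natural guess, which we have not proved, is that the limit is the largest plurisubharmonic function below $K$. It would also be interesting to compute the $\e^{o(N)}$ factors in \eqref{main2} and compare them with the one loop determinant on the brane.

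\appendix

\section{The growth of Gram determinants}\label{szego}

We prove \eqref{sz}. Let $D_n=(n+1)(n+2)/2$.

For the upper bound, note that the commutators $[z_i^\dagger,z_j]$ of the Drury-Arveson shifts have norm $O(1/j')$ on polynomials of degree $j'$. The normalized trace of $(z^\alpha)^\dagger z^\beta$ in degree $j'$ tends to $\int_{S^3}\bar z^\alpha z^\beta$. Since $f$ raises degrees by at most $d$, the truncation to $E_n$ affects only $O(n)$ basis vectors. Hence the moments of the compression of $f^\dagger f$ to $E_n$, divided by $D_n$, tend to $\int_{S^3}\Tr(f^\dagger f)^p$. These operators are uniformly bounded and $\log$ is upper semicontinuous. So $\limsup G_n/D_n\le K(\det f)$.

For the lower bound, note that the squared Drury-Arveson norm in degree $j$ is $j+1$ times the squared $L^2(S^3)$ norm. By the min-max principle, among subspaces of dimension $\dim E_n$ the compression of this weight has the smallest determinant on $E_n$ itself. So $\e^{G_n}$ is at least the corresponding Gram determinant in $L^2(S^3)$.

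Take an $L^2$ orthonormal basis $e_\alpha$ of $E_n$ that diagonalizes the latter Gram matrix. Jensen's inequality gives
\[
G_n\ge\sum_\alpha\int_{S^3}e_\alpha^\dagger\log(f^\dagger f)\,e_\alpha=D_nK(\det f),
\]
because $\sum_\alpha e_\alpha e_\alpha^\dagger=D_n1_k$ on the sphere by $U(2)$ invariance.

\section{Measuring long columns}\label{shift}

We prove \eqref{key}. Let $|\nu|=j$. We need two formulae for the shifted Schur functions of Okounkov and Olshanski \cite{OO}. For a diagram $\mu$ with $n$ boxes,
\begin{equation}\label{OO}
s^*_\nu(\mu)=\binom nj\sum_{\pi\in S_j}\frac{\chi_\nu(\pi)\chi_\mu(\pi)}{d_\mu}
=\sum_T\prod_{(a,c)\in\nu}\big(\mu_{T(a,c)}-c+a\big).
\end{equation}
Here $\chi$ denotes symmetric group characters. The sum is over fillings $T$ of $\nu$ by positive integers that decrease weakly along rows and strictly down columns.

Every term of the last sum is nonnegative. Along the first row the factors start nonnegative and drop by at most one at each step. So either one of them vanishes or all are positive, and they increase down each column.

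Take $\mu=R'$ and keep only $T(a,c)=\nu'_c-a+1$. The entry $b$ occurs once in each column $c\le\nu_b$, with a factor at least $\ell_b-c+1$. Therefore
\begin{equation}\label{fall}
s^*_\nu(R')\ge\prod_b\frac{\ell_b!}{(\ell_b-\nu_b)!}.
\end{equation}

The first formula in \eqref{OO} shows that $s_\nu^*(R')$ is the eigenvalue on $R$ of a central element of $\C[S_n]$. That element is the sum of $\sum_\pi\chi_{\nu'}(\pi)\pi$ over all $j$ element subsets. Hence
\[
\sum_Rw_R(\Lambda)s_\nu^*(R')=\frac1{j!}\sum_{\pi\in S_j}\chi_{\nu'}(\pi)
\sum_{n\ge j}\frac1{(n-j)!}\sum_{\sigma\in S_n}\langle\phi_\Lambda(\pi\sigma),\phi_\Lambda(\sigma)\rangle .
\]

Since $\Lambda$ is diagonal, the inner product is a sum over labellings of the cycles of $\pi\sigma$ and of $\sigma$ by eigenvalues. Each of the $n$ positions contributes $x_{ab}=\langle\lambda_a,\lambda_b\rangle$, where $a,b$ are its two labels. Call the first $j$ positions marked.

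Cycles with no marked position are common to $\sigma$ and $\pi\sigma$. They exponentiate to $\mathcal Z(\Lambda)$. A marked position and the run of unmarked ones following it lie in a single cycle of each permutation. Summing over the length of the run replaces $x_{ab}$ by $x_{ab}/(1-x_{ab})$.

These are the inner products of the vectors $\tilde\lambda_a=\bigoplus_{n\ge1}\lambda_a^{\otimes n}$. Deleting the unmarked positions leaves permutations $\bar\sigma$ and $\pi\bar\sigma$ in $S_j$. We conclude that
\begin{equation}\label{runs}
\sum_Rw_R(\Lambda)s_\nu^*(R')=\mathcal Z(\Lambda)\,\frac{j!}{d_\nu}\,w_{\nu'}(\tilde\Lambda).
\end{equation}

Finally, $g(\lambda_a)$ is a linear pencil in $\tilde\lambda_a$ whose coefficients are standard Gaussian $k\times k$ matrices. Apply \eqref{cauchy} with these in the role of the $X_i$. Its $\nu$ component reads
\[
\E|\Tr B_\nu(g)|^2=\prod_{(a,c)\in\nu}(k+c-a)\;w_{\nu'}(\tilde\Lambda)=\dim\rho_\nu\,\frac{j!}{d_\nu}\,w_{\nu'}(\tilde\Lambda).
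\]
All terms on the left of \eqref{runs} are nonnegative. Keeping one of them and using \eqref{fall} gives \eqref{key}.

\end{document}
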